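\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exam}[defn]{Example}
\newtheorem{question}[defn]{Question}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{coro}[defn]{Corollary}

\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\fpud}{\mathcal{F}_{\textup{pud}}^{\{F_n\}}}
\DeclareMathOperator{\St}{St}

\title{Product recurrence along closed subsemigroups of $\beta G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

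\begin{document}

\begin{abstract}
Let $G$ be a countably infinite group and $S$ a closed subsemigroup of $\beta G\setminus G$. We prove that if the minimal left ideals of $S$ are infinite, then a point is $S$-product recurrent if and only if every idempotent of $S$ fixes it. As an application, we characterize those $S$ for which $S$-product recurrence implies distality, for every group with infinite Bohr compactification and for $\bbn_0$. This answers a question of Auslander and Furstenberg for these Stone--\v{C}ech compactifications. For every $G$ it is enough that $S$ meet each minimal right ideal of $\beta G$, whereas Li, Liang and Yang required $S$ to contain the smallest ideal. We also determine the closed left ideals for which weak product recurrence implies distality, and extend their description of return time sets.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a countably infinite discrete group with identity $e$. A \emph{$G$-system} is a compact Hausdorff space $X$ on which $G$ acts by homeomorphisms. For $x\in X$ and $U\subset X$ we write
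\[
N(x,U)=\{g\in G\colon gx\in U\}.
\]
Two theorems of Furstenberg on a single continuous map are the source of the problems considered here. The first says that IP-sets are, apart from the time $0$, the sets containing the return times of a recurrent point to one of its neighborhoods \cite[Theorem 2.17]{F81}. The second says that a point is distal exactly when it forms a recurrent pair with every recurrent point \cite[Theorem 9.11]{F81}.

Li, Liang and Yang \cite{LLY} extended the first theorem to recurrence along a Furstenberg family $\calf$. Recall that $x$ is \emph{$\calf$-recurrent} if $N(x,U)\in\calf$ for all neighborhoods $U$ of $x$. The \emph{hull} of $\calf$ is the subset $h(\calf)=\{p\colon p\subset\calf\}$ of the Stone--\v{C}ech compactification $\beta G$, and members of idempotents of $h(\calf)$ are \emph{essential $\calf$-sets}. Their main result \cite[Theorem 5.7]{LLY} assumes two combinatorial properties (P1) and (P2). We show that the second can be dropped, and that the first, recalled in Section~\ref{sec:return}, holds for all Borel families.

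\begin{thm}\label{thm:return}
Let $\calf$ be a Furstenberg family of infinite subsets of $G$ with the Ramsey property, such that $h(\calf)$ is a subsemigroup of $\beta G$. Assume that $\calf$ satisfies \textup{(P1)} or is a Borel subset of $\{0,1\}^G$. Then $F\subset G$ is an essential $\calf$-set if and only if $N(x,U)\subset F\cup\{e\}$ for some $\calf$-recurrent point $x$ of a $G$-system and some neighborhood $U$ of $x$.
\end{thm}

The return time sets of minimal points require a different description, due to Glasscock and Le \cite{GL24} for $\bbn$ and to Li and Yang \cite{LY26} for countable groups.

Our main results concern the second theorem. Auslander and Furstenberg \cite{AF94} studied it for actions of compact right topological semigroups. Let $S$ be a closed subsemigroup of $G^*=\beta G\setminus G$. A point $x$ of a $\beta G$-action is \emph{$S$-recurrent} if $px=x$ for some $p\in S$. It is \emph{$S$-product recurrent} if $(x,y)$ is $S$-recurrent whenever $y$ is an $S$-recurrent point of any $\beta G$-action. Distal points have this property, and the converse is the subject of the following question.

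\begin{question}[\cite{AF94}; see {\cite[Question 1.4]{LLY}}]\label{q:AF}
For which closed subsemigroups $S$ is every $S$-product recurrent point distal?
\end{question}

Auslander and Furstenberg showed that this holds when $S$ contains a minimal left ideal and satisfies a cancellation condition \cite[Corollary 4 and Theorem 4]{AF94}. Product recurrence along families was investigated by Dong, Shao and Ye \cite{DSY12}, and Oprocha and Zhang \cite{OZ13} proved that piecewise syndetic recurrent points suffice to test distality. See \cite{W26} for recent work with test systems of zero entropy. Li, Liang and Yang obtained the following sufficient condition, where $K(\beta G)$ is the smallest ideal of $\beta G$.

\begin{thm}[{\cite[Theorem 1.6]{LLY}}]\label{thm:LLY}
If $K(\beta G)\subset S$, then the $S$-product recurrent points are the distal points.
\end{thm}

We first identify the $S$-product recurrent points themselves. Call $x$ \emph{$S$-distal} if $ux=x$ for every idempotent $u\in S$. All minimal left ideals of the semigroup $S$ have the same cardinality.

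\begin{thm}\label{thm:A}
Let $S$ be a closed subsemigroup of $G^*$ whose minimal left ideals are infinite. Then a point of a $\beta G$-action is $S$-product recurrent if and only if it is $S$-distal.
\end{thm}

The hypothesis cannot be omitted (Example~\ref{ex:finite}). The theorem leads to the following answer to Question~\ref{q:AF}. Recall that $G$ has infinite Bohr compactification if some homomorphism from $G$ to a compact metrizable group has infinite image. All infinite abelian groups and all infinite residually finite groups have this property.

\begin{thm}\label{thm:B}
Let $S$ be a closed subsemigroup of $G^*$ and $L$ a minimal left ideal of $S$. Suppose that $G$ has infinite Bohr compactification, or that $L$ is infinite. Then the following assertions are equivalent:
\begin{enumerate}
\item every $S$-product recurrent point is distal;
\item every point fixed by all idempotents of $L$ is distal;
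\item if $e\in A\subset G$ and $A=\{g\in G\colon g^{-1}A\in u\}$ for all idempotents $u\in L$, then $A$ is an IP$^*$-set.
\end{enumerate}
\end{thm}

Thus, for such groups, the property in Question~\ref{q:AF} is decided by the idempotents of a single minimal left ideal of $S$, and it passes to all larger closed subsemigroups. For arbitrary $G$ we get the following.

\begin{coro}\label{cor:right}
If a closed subsemigroup $S$ of $G^*$ meets every minimal right ideal of $\beta G$, then $S$-product recurrence is equivalent to distality. In particular this holds whenever $S$ contains one minimal left ideal of $\beta G$.
\end{coro}

This contains Theorem~\ref{thm:LLY}, and shows that the cancellation condition of \cite{AF94} is unnecessary in $\beta G$. The condition in the corollary is itself not necessary (Example~\ref{ex:right}). Theorem~\ref{thm:N} gives the corresponding results for $\beta\bbn_0$, and hence for non-invertible maps. We do not treat general compact right topological semigroups. For $\beta G$, the one case not covered by Theorem~\ref{thm:B} is that in which both $L$ and the Bohr compactification are finite; see Question~\ref{q:open}.

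Following \cite{LLY}, call $x$ \emph{weakly $S$-product recurrent} if $(x,y)$ is recurrent, that is, $G^*$-recurrent, for every $S$-recurrent point $y$. Haddad and Ott \cite{HO08} showed that recurrence in pairs with all almost periodic points does not imply distality. For left ideals this turns out to be the only obstruction.

\begin{thm}\label{thm:weak}
Let $S\subset G^*$ be a closed left ideal of $\beta G$. Then weak $S$-product recurrence is equivalent to distality if and only if $S$ is not a finite union of minimal left ideals.
\end{thm}

In particular, product recurrence along sets of positive upper density is equivalent to distality, as asked in \cite[Question 6.11]{LLY}.

Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:return} we build recurrent points from right cancelable ultrafilters and prove Theorem~\ref{thm:return}. Section~\ref{sec:ideals} contains the main construction, a function $\tau$ from $\beta G$ to the circle which is translated by limits of idempotents. We use it there to show that an infinite minimal left ideal of $S$ has no isolated points. In Section~\ref{sec:product} we use it again, to produce a right cancelable element of $S$ from a counterexample to Theorem~\ref{thm:A}, and then deduce Theorem~\ref{thm:B}. Section~\ref{sec:weak} deals with weak product recurrence.

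\section{\texorpdfstring{$\beta G$}{beta G}-actions and idempotents}\label{sec:pre}

In this section we collect the facts about $\beta G$ that we need; our reference is \cite{HS12}. Fix finite symmetric sets $e\in G_1\subset G_2\subset\dotsb$ with union $G$. For $A\subset G$ let $\widehat A=\{p\in\beta G\colon A\in p\}$. The maps $r\mapsto rp$ for $p\in\beta G$ and $r\mapsto gr$ for $g\in G$ are continuous, $G^*$ is an ideal, and $gp\ne g'p$ for distinct $g,g'\in G$. A set is IP$^*$ if it belongs to every idempotent of $G^*$. We write $\bbn^*=\beta\bbn\setminus\bbn$ and $\cont=2^{\aleph_0}$, so that $|\bbn^*|=2^{\cont}$. Semigroups and ideals are nonempty.

Let $S$ be a closed subsemigroup of $\beta G$. The following facts are in \cite[Chapters 1 and 2]{HS12}. Every left (right) ideal of $S$ contains a minimal one, and a minimal left ideal intersects a minimal right ideal in a group. Minimal left ideals are closed and mutually homeomorphic. If $L$ is one of them, then $pu=p$ for all $p\in L$ and all idempotents $u\in L$, and $L$ is the union of the groups $uL$. In particular,
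\begin{equation}\label{eq:right}
\text{every right ideal of $S$ contains an idempotent of $L$.}
\end{equation}

An \emph{action} of $\beta G$ on a compact Hausdorff space $X$ is a map $(p,x)\mapsto px$ which satisfies $p(qx)=(pq)x$ and is continuous in $p$. Every $G$-system carries the action $px=p\text{-}\lim_g gx$. Put $\St(x)=\{p\in\beta G\colon px=x\}$. If this set is nonempty, it is a closed subsemigroup containing $e$. Hence an $S$-recurrent point is fixed by an idempotent of $S$. A point $x$ is \emph{distal} if $px\neq py$ for all $p\in\beta G$ and all $y\in\beta Gx\setminus\{x\}$. By \cite[Theorem 1]{AF94}, this is equivalent to $ux=x$ for all idempotents $u\in\beta G$.

\begin{lem}\label{lem:idem}
Let $L$ be a minimal left ideal of $S$. A point fixed by all idempotents of $L$ is $S$-distal, and an $S$-distal point is $S$-product recurrent.
\end{lem}
\begin{proof}
Let $v\in S$ be idempotent. By \eqref{eq:right} there is an idempotent $u\in L\cap vS$. Then $vu=u$, so $ux=x$ gives $vx=vux=x$. The second assertion holds because every $S$-recurrent point is fixed by an idempotent of $S$.
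\end{proof}

A map $\xi$ from $G$ to a compact Hausdorff space is denoted by the same letter as its continuous extension to $\beta G$. The shift $(g\xi)(t)=\xi(tg)$ then satisfies
\[
(p\xi)(r)=\xi(rp)\qquad(p,r\in\beta G).
\]
We write $\Sigma_2=\{0,1\}^G$ for the Bernoulli shift. Note that $\one_A(p)=1$ means $A\in p$.

\begin{lem}\label{lem:code}
Let $x$ be a point of a $\beta G$-action with $ex=x$, and let $u\in\beta G$ satisfy $ux\neq x$. Then there is $\xi\in\Sigma_2$ with $\xi(e)=0$, $\xi(u)=1$ and $\St(x)\subset\St(\xi)$.
\end{lem}
\begin{proof}
Take a continuous $f\colon X\to[0,1]$ with $f(x)=0$ and $f(ux)=1$, and a number $t\in(0,1)$ outside the countable set $f(Gx)$. Let $\xi(g)=1$ if $f(gx)>t$ and $\xi(g)=0$ otherwise. By continuity, the same rule gives $\xi(r)$ for every $r\in\beta G$ with $f(rx)\ne t$. Apply this to $r=u$, and to $r=gq$ with $g\in G$ and $q\in\St(x)$.
\end{proof}

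\section{Right cancelable ultrafilters and return time sets}\label{sec:return}

In this section we show that one right cancelable ultrafilter can replace the inductive construction of recurrent points in \cite{LLY}. Recall that $p\in G^*$ is \emph{right cancelable} if $r\mapsto rp$ is injective on $\beta G$. The next lemma, and the trees that come with it, are standard; see \cite[Chapter 8]{HS12} and \cite{P09}.

\begin{lem}\label{lem:cancel}
An element $p\in G^*$ is right cancelable if and only if there are pairwise disjoint sets $C_g\in gp$, $g\in G$.
\end{lem}
\begin{proof}
If $r\mapsto rp$ is injective, it is an embedding. Then $Gp$ is a countable discrete subspace of $\beta G$, so its points have pairwise disjoint neighborhoods. Conversely, given the sets $C_g$, we have $\bigcup_{g\in A}C_g\in rp$ if and only if $A\in r$.
\end{proof}

Enumerate $G$ starting with $e$. Removing finite sets, we may assume that all elements of $C_g$ come after $g$; call them the \emph{children} of $g$. Every element has at most one parent and finitely many ancestors, and $e$ has no parent. We call this structure a \emph{$p$-forest}. Shrinking each $C_g$ to a smaller member of $gp$ gives another $p$-forest.

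\begin{prop}\label{prop:tree}
Let $p\in G^*$ be right cancelable, and let $\xi,\eta\in\Sigma_2$ satisfy $\eta(e)=1$ and $p\xi=p\eta=\eta$. Then there is $y\in\Sigma_2$ such that $py=y$, $y(e)=1$ and $y(g)\le\xi(g)$ for all $g\ne e$. If moreover $\xi(e)=0$, then $(\xi,y)$ is not recurrent.
\end{prop}
\begin{proof}
Let $B=\{e\}\cup\{g\colon \xi(g)=\eta(g)=1\}$. For $g\in B$ we have $\xi(gp)=\eta(gp)=\eta(g)=1$, so $B\in gp$. Hence there is a $p$-forest with $C_g\subset B$ for all $g\in B$. Let $A$ consist of $e$ and its descendants. Then $A\subset B$. Also $C_g\subset A$ for $g\in A$, and $C_g\cap A=\emptyset$ for $g\notin A$. Thus $y=\one_A$ satisfies $y(gp)=y(g)$ for all $g$. Finally, if $r\in G^*$ fixes $\xi$ and $y$, then $\xi(e)=\xi(r)\ge y(r)=y(e)=1$.
\end{proof}

\begin{lem}\label{lem:sep}
Let $\{p_n\}$ be a sequence in $G^*$. Under either of the following conditions, it has a right cancelable cluster point:
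\begin{enumerate}
\item there are pairwise disjoint open sets $W_n\subset\beta G$ with $G_np_n\subset W_n$;
\item some continuous map from $\beta G$ to a compact Hausdorff space is constant on each $Gp_n$ and takes distinct values at the $p_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Choose $B_n\in p_n$ such that the sets $gB_n$, $g\in G_n$, are pairwise disjoint subsets of $W_n$. The sets $C_g=\bigcup\{gB_n\colon g\in G_n\}$ are pairwise disjoint, and $C_g\in gp_n$ for all large $n$. So Lemma~\ref{lem:cancel} applies to every cluster point.

(2) An infinite subset of a compact Hausdorff space contains infinitely many points with pairwise disjoint neighborhoods. Hence a subsequence satisfies (1).
\end{proof}

A \emph{Furstenberg family} is a nonempty collection $\calf$ of nonempty subsets of $G$ closed under supersets. It has the \emph{Ramsey property} if $A\cup B\in\calf$ implies $A\in\calf$ or $B\in\calf$. In that case $h(\calf)$ is closed, its union is $\calf$, and a point of a $G$-system is $\calf$-recurrent exactly when some element of $h(\calf)$ fixes it. Property (P1) of \cite{LLY} says that every $A\in\calf$ contains a sequence of pairwise disjoint nonempty finite sets such that the union of any infinitely many of them is in $\calf$.

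\begin{lem}\label{lem:P1}
Let $\calf$ be a Furstenberg family of infinite sets with the Ramsey property.
\begin{enumerate}
\item If $\calf$ is Borel, then it satisfies \textup{(P1)}.
\item If $\calf$ satisfies \textup{(P1)} and $F_1\supset F_2\supset\dotsb$ belong to $\calf$, then some right cancelable $p\in h(\calf)$ contains every $F_n$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We use the theorem of Jalali-Naini and Talagrand \cite{T80}: if a proper ideal of subsets of a countable set $A$ contains the finite sets and has the Baire property, then $A$ can be partitioned into nonempty finite sets so that no member of the ideal contains infinitely many of them. For $A\in\calf$, apply it to $\{B\subset A\colon B\notin\calf\}$.

(2) Let $A_{n,1},A_{n,2},\dotsc$ be the finite subsets of $F_n$ given by (P1). For fixed $n$, a finite set meets only finitely many of the sets $G_nA_{n,i}$. Running through the pairs $(n,j)\in\bbn^2$, we can therefore choose $i(n,j)$ so that all the sets $G_nA_{n,i(n,j)}$ are pairwise disjoint. Then $B_n=\bigcup_jA_{n,i(n,j)}$ is in $\calf$, so it belongs to some $p_n\in h(\calf)$. Apply Lemma~\ref{lem:sep}(1) with $W_n=\widehat{G_nB_n}$. Every cluster point of $\{p_n\}$ contains all the $F_n$.
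\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
An $\calf$-recurrent point $x$ is fixed by an idempotent of $h(\calf)\subset G^*$, which contains $N(x,U)\setminus\{e\}$ for every neighborhood $U$ of $x$. This proves one direction.

Conversely, let $u\in h(\calf)$ be an idempotent containing $F$. Put $\xi=\one_F$ and $\eta=u\xi$, so that $\eta(e)=1$ and $u\eta=\eta$. The sets
\[
F_n=\{g\in G\colon g\xi\text{ and }g\eta\text{ agree with }\eta\text{ on }G_n\}
\]
decrease and belong to $u$. By Lemma~\ref{lem:P1} there is a right cancelable $p\in h(\calf)$ with $p\xi=p\eta=\eta$. The point $y$ of Proposition~\ref{prop:tree} is $\calf$-recurrent, and its return times to $\{z\in\Sigma_2\colon z(e)=1\}$ lie in $F\cup\{e\}$.
\end{proof}

\begin{exam}
Some assumption such as (P1) is needed. Let $L,L'$ be distinct minimal left ideals of $\beta G$, and let $\calf$ be the union of the ultrafilters in $L$, so that $h(\calf)=L$. Choose $F$ with $L\subset\widehat F$ and $L'\cap\widehat F=\emptyset$. Then $F$ is an essential $\calf$-set and $F\cup\{e\}$ is not syndetic, while all $\calf$-recurrent points are almost periodic.
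\end{exam}

\section{Minimal left ideals of closed subsemigroups}\label{sec:ideals}

In this section we construct the test points and the function $\tau$ used in the proof of Theorem~\ref{thm:A}. Two classical devices are adapted: splitting a single orbit, as in the construction of Sturmian systems, and forming a cocycle as a limit of coboundaries, as in \cite{GW79}.

\begin{lem}\label{lem:annuli}
Let $S$ be a closed subsemigroup of $G^*$, and let $a$ be a point of a $G$-system on a compact metric space $(Y,d)$. Suppose that $a$ lies in the closure of $Sa\setminus\{a\}$, and let $\delta_k>0$ for $k\in\bbn$. Then there are pairwise disjoint sets $I_k\subset(0,\delta_k)$ such that the sets $D_k=\{g\in G\colon d(ga,a)\in I_k\}$ satisfy:
\begin{enumerate}
\item for each $k$ there is $p\in S$ with $pa=a$ and $D_k\in p$;
\item $\one_{D_k}(gp)=\one_{D_k}(g)$ whenever $p\in\St(a)$, $g\in G$ and $ga\ne a$.
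\end{enumerate}
\end{lem}
\begin{proof}
The function $\rho(r)=d(ra,a)$ is continuous on $\beta G$. Choose $p_n\in S$ such that $\rho(p_n)$ decreases strictly to $0$, and numbers $t_n\notin\rho(G)$ with $t_n>\rho(p_n)>t_{n+1}$. Take pairwise disjoint infinite sets $N_k\subset\{n\colon t_n<\delta_k\}$ and put $I_k=\bigcup_{n\in N_k}(t_{n+1},t_n)$. We have $\one_{D_k}(r)=\one_{I_k}(\rho(r))$ whenever $\rho(r)\notin\{0,t_1,t_2,\dotsc\}$. Thus any cluster point of $\{p_n\}_{n\in N_k}$ satisfies (1). Assertion (2) follows from $\rho(gp)=\rho(g)$.
\end{proof}

From now on $Q_k$ denotes the finite set of all products of $2^k$ elements of $G_k$. Note that $G_k\subset Q_k$.

\begin{lem}\label{lem:test}
Let $L$ be a minimal left ideal of a closed subsemigroup of $G^*$. Let $u$ be an idempotent of $L$ which is not isolated in $L$, and let $\eta\in\Sigma_2$ be fixed by $u$. Then there are sets $D_k\subset G$ with $Q_k\cap Q_kD_k=\emptyset$, and $L$-recurrent points $y_k$ of a $G$-system, with the following property. If $v\in G^*$ fixes $y_k$, then $v\eta=\eta$ and
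\begin{equation}\label{eq:split}
v\one_{D_k}=\one_{D_k\cup\{e\}},\qquad v\one_{D_j}=\one_{D_j}\quad\text{for all }j\ne k.
\end{equation}
\end{lem}
\begin{proof}
Write $G\setminus\{e\}=\{g_1,g_2,\dotsc\}$ and put $a_1=\eta$. Suppose that $a_1,\dotsc,a_n\in\Sigma_2$ have been chosen and are fixed by $u$. As $u$ is not isolated, there is $p_n\in L\setminus\{u\}$ such that $p_na_i$ agrees with $a_i$ on $G_n$ for all $i\le n$. Choose $A\in u$ which belongs neither to $p_n$ nor to $g_nu$, and put $a_{n+1}=u\one_A$. This point is fixed by $u$, and since $p_nu=p_n$,
\[
a_{n+1}(e)=1,\qquad (p_na_{n+1})(e)=\one_A(p_n)=0,\qquad (g_na_{n+1})(e)=\one_A(g_nu)=0.
\]
The point $a=(a_n)$ of the compact metrizable system $\Sigma_2^{\bbn}$ therefore satisfies $p_na\to a$, $p_na\ne a$, and $ga\ne a$ for all $g\neq e$.

Apply Lemma~\ref{lem:annuli} to $L$ and $a$, with $\delta_k$ so small that $D_k$ misses the finite set $Q_k^{-1}Q_k$. Put $y_k=(a,\one_{D_k\cup\{e\}})$. If $v\in G^*$ fixes $a$, then $v\eta=\eta$, and Lemma~\ref{lem:annuli}(2) gives
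\[
v\one_{D_j\cup\{e\}}=v\one_{D_j}=
\begin{cases}\one_{D_j\cup\{e\}},& D_j\in v;\\ \one_{D_j},& D_j\notin v.\end{cases}
\]
So $v\in G^*$ fixes $y_k$ if and only if $va=a$ and $D_k\in v$. Hence $y_k$ is $L$-recurrent by Lemma~\ref{lem:annuli}(1), and \eqref{eq:split} holds because the $D_j$ are pairwise disjoint.
\end{proof}

\begin{prop}\label{prop:tau}
Let $D_k\subset G$ satisfy $Q_k\cap Q_kD_k=\emptyset$, and let $\theta\in\Sigma_2$ satisfy $\theta(e)=1$. For each $k$, let $v_k\in G^*$ be an idempotent which fixes $\theta$ and satisfies \eqref{eq:split}. Then for every sequence $\{c_k\}$ in $[0,1]$ there is a continuous map $\tau\colon\beta G\to\mathbb{R}/\bbz$ such that:
\begin{enumerate}
\item if $p\in\beta G$ and $p\theta$ is identically $0$, then $\tau$ is constant on $Gp$;
\item if $\calu\in\bbn^*$ and $q=\calu\text{-}\lim_k v_k$, then $\tau(pq)=\tau(p)+\calu\text{-}\lim_k c_k$ for all $p\in\beta G$.
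\end{enumerate}
\end{prop}
\begin{proof}
Let $|g|_k\in\bbn_0\cup\{\infty\}$ be the word length of $g$ with respect to $G_k$, and put $\varphi_k(g)=\max\{0,1-2^{-k}|g|_k\}$. Then $\varphi_k(e)=1$, $\varphi_k$ vanishes outside $Q_k$, and $|\varphi_k(sg)-\varphi_k(g)|\le2^{-k}$ for $s\in G_k$. For $\zeta\in\Sigma_2$ define $\Phi_k\zeta\colon G\to[0,1]$ by
\[
(\Phi_k\zeta)(g)=\max_{t\in Q_k}\varphi_k(t)\zeta(t^{-1}g)=\max_{b\in G}\varphi_k(gb^{-1})\zeta(b).
\]
The first expression shows that $\Phi_k\zeta\ge\zeta$ and that $p(\Phi_k\zeta)=\Phi_k(p\zeta)$ for $p\in\beta G$. The second shows that $|(\Phi_k\zeta)(sg)-(\Phi_k\zeta)(g)|\le 2^{-k}$ for $s\in G_k$. Put
\[
\chi_k=\Phi_k\theta,\qquad\psi_k=\Phi_k\one_{D_k},\qquad\tau_k=c_k\chi_k\psi_k.
\]
The function $\psi_k$ is supported in $Q_kD_k$, so it vanishes on $Q_k$, and $\Phi_k\one_{D_k\cup\{e\}}=\psi_k+\varphi_k$. In particular, at each point of $G$ only finitely many $\tau_k$ are nonzero. Define $\tau=\sum_k\tau_k \pmod 1$ on $G$, and extend it continuously to $\beta G$.

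The series $\sum_k\tau_k$ need not represent $\tau$ on $G^*$, but it does represent its increments:
\begin{equation}\label{eq:cocycle}
\tau(gr)-\tau(r)=\sum_k\bigl(\tau_k(gr)-\tau_k(r)\bigr)\pmod 1\qquad(g\in G,\ r\in\beta G).
\end{equation}
Indeed, once $g\in G_k$, the $k$-th term is at most $2^{1-k}$ in absolute value. Hence both sides are continuous in $r$, and they agree for $r\in G$.

If $p\theta=0$, then $p\chi_k=0$, so every $\tau_k$ vanishes on $Gp$. Now (1) follows from \eqref{eq:cocycle}.

For (2), the hypotheses on $v_k$ give
\begin{equation}\label{eq:vk}
v_k\tau_k=\tau_k+c_k\chi_k\varphi_k,\qquad v_k\tau_j=\tau_j\quad(j\ne k).
\end{equation}
Evaluating at $e$, we get $\tau_k(v_k)=c_k$ and $\tau_j(v_k)=0$ for $j\neq k$. So \eqref{eq:cocycle} with $r=v_k$ reads
\[
\tau(gv_k)-\tau(v_k)=\tau(g)+c_k\chi_k(g)\varphi_k(g)-c_k .
\]
Let $g$ tend to $v_k$. The left side tends to $0$ because $v_k$ is idempotent, and $\varphi_k(g)$ tends to $0$ because $\varphi_k$ has finite support. Hence $\tau(v_k)=c_k$, and by continuity $\tau(q)=\calu\text{-}\lim_kc_k$.

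On the other hand, for fixed $j$ we have $v_k\tau_j=\tau_j$ for all but one $k$, so $q\tau_j=\tau_j$. Thus \eqref{eq:cocycle} with $r=q$ gives $\tau(gq)-\tau(q)=\tau(g)$. Letting $g$ tend to $p$ proves (2).
\end{proof}

The first application is a dichotomy which may be of independent interest.

\begin{thm}\label{thm:perfect}
Let $L$ be a minimal left ideal of a closed subsemigroup of $G^*$. Either $L$ is finite, or $L$ has no isolated points and each of its maximal subgroups has cardinality $2^{\cont}$.
\end{thm}
\begin{proof}
Let $w\in L$ be idempotent and $r\in wL$. Right multiplication by $r$ is a homeomorphism of $L$, whose inverse is right multiplication by the inverse of $r$ in the group $wL$. It sends $w$ to $r$. Hence either all points of $wL$ are isolated in $L$ or none is.

Suppose that $L$ is infinite. Being compact, it has a non-isolated point, and therefore a non-isolated idempotent. Apply Lemma~\ref{lem:test} to this idempotent and $\eta=0$, and choose idempotents $v_k\in L$ fixing $y_k$. For $\calu\in\bbn^*$ put $q_\calu=\calu\text{-}\lim_kv_k\in L$. Given $\calu\ne\calu'$, take $N\in\calu\setminus\calu'$ and apply Proposition~\ref{prop:tau} with $\theta=1$ and $c_k=\frac12\one_N(k)$. For any idempotent $w\in L$ we obtain $\tau(wq_\calu)-\tau(wq_{\calu'})=\frac12$. So $\calu\mapsto wq_\calu$ is injective, and $|wL|=2^\cont$.

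An isolated point of $L$ is the only point of $L\cap\widehat A$ for some $A\subset G$, so there are at most $\cont$ of them. By the first paragraph there are none.
\end{proof}

\section{Product recurrence and distality}\label{sec:product}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:B}, discuss their hypotheses, and transfer them to $\beta\bbn_0$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
One implication is in Lemma~\ref{lem:idem}. Suppose that $x$ is $S$-product recurrent but not $S$-distal. Testing against a one-point system shows that $x$ is $S$-recurrent, so $ex=x$. Let $L$ be a minimal left ideal of $S$. By Lemma~\ref{lem:idem} there is an idempotent $u\in L$ with $ux\ne x$. Take $\xi$ from Lemma~\ref{lem:code} and put
\[
\eta=u\xi,\qquad\theta=|\xi-\eta|,\qquad R=\{p\in S\colon p\xi=p\eta=\eta\}.
\]
Then $\xi(e)=0$, $\eta(e)=\theta(e)=1$, and $R$ is a closed set containing $u$.

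We claim that $R$ contains a right cancelable element. By Theorem~\ref{thm:perfect}, $u$ is not isolated in $L$, so Lemma~\ref{lem:test} provides sets $D_k$ and $S$-recurrent points $y_k$. By product recurrence there are idempotents $v_k\in S$ fixing $(x,y_k)$. Each $v_k$ satisfies \eqref{eq:split} and fixes $\xi$ and $\eta$, hence also $\theta$. Apply Proposition~\ref{prop:tau} with all $c_k$ equal to an irrational number $c\in(0,1)$.

Let $q=\calu\text{-}\lim_kv_k$ for some $\calu\in\bbn^*$. Then $q\in S$, and $q$ fixes $x$, $\xi$ and $\eta$. Therefore $p_n=uq^n$ belongs to $R$, and in particular $p_n\theta=0$. By Proposition~\ref{prop:tau}, the function $\tau$ is constant on $Gp_n$, with value $\tau(u)+nc$. These values are distinct, so Lemma~\ref{lem:sep}(2) proves the claim.

Proposition~\ref{prop:tree} now gives an $S$-recurrent point $y\in\Sigma_2$ such that $(\xi,y)$ is not recurrent. As $\St(x)\subset\St(\xi)$, the pair $(x,y)$ is not recurrent either. This contradicts the assumption on $x$.
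\end{proof}

\begin{exam}\label{ex:finite}
Take an idempotent $v\in G^*\setminus K(\beta G)$, for instance one fixing a transitive point of $\Sigma_2$. There is an idempotent $u\in K(\beta G)$ with $uv=vu=u$. Let $S=\{u,v\}$. Every $S$-recurrent point is fixed by $v$, so the point $v$ of the $G$-system $\beta G$ is $S$-product recurrent. It is not fixed by $u$. Thus Theorem~\ref{thm:A} fails without its hypothesis.
\end{exam}

Finite minimal left ideals are handled by the next lemma.

\begin{lem}\label{lem:finite}
If $G$ has infinite Bohr compactification, then any finitely many idempotents of $G^*$ fix a common non-distal point of $\Sigma_2$.
\end{lem}
\begin{proof}
Take a homomorphism of $G$ onto a dense subgroup of an infinite compact metrizable group $Y$. Let $H$ be its kernel and $a$ the identity of $Y$. Under left translations $Y$ is a minimal distal $G$-system without isolated points. So $G^*a=Y$, and every idempotent fixes $a$. Apply Lemma~\ref{lem:annuli} with $S=G^*$. The sets $D_k$ are pairwise disjoint, so one of them, say $D$, belongs to none of the given idempotents.

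For $g\in H$ we have $g\notin D$ and $g^{-1}D=D$. Together with Lemma~\ref{lem:annuli}(2), this shows that for $p\in\St(a)$ the point $p\one_D$ equals $\one_D$ if $D\notin p$, and $\one_{D\cup H}$ if $D\in p$. Hence the given idempotents fix $\one_D$. It also shows that the nonempty closed set $\{p\in G^*\colon pa=a,\ D\in p\}$ is a semigroup, because $\one_D(pp')=\one_{D\cup H}(p)=1$ for any two of its elements $p,p'$. An idempotent of this semigroup moves $\one_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
(1)$\Rightarrow$(2). This is Lemma~\ref{lem:idem}.

(2)$\Rightarrow$(1). If $G$ has infinite Bohr compactification, then (2) and Lemma~\ref{lem:finite} force $L$ to be infinite. So $L$ is infinite in either case, and Theorem~\ref{thm:A} applies.

(2)$\Rightarrow$(3). The condition on $A$ says that the idempotents of $L$ fix $\one_A$. By (2), every idempotent $w\in G^*$ fixes $\one_A$, and so $\one_A(w)=\one_A(e)=1$.

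(3)$\Rightarrow$(2). Suppose that $x$ is fixed by the idempotents of $L$ but is moved by an idempotent $w$. Since $ex=x$, we have $w\in G^*$. By Lemma~\ref{lem:code} there is $\xi\in\Sigma_2$, fixed by the idempotents of $L$, with $\xi(e)=0$ and $\xi(w)=1$. The set $A=\{g\colon\xi(g)=0\}$ violates (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:right}]
Let $L$ be a minimal left ideal of $S$. For every minimal right ideal $R$ of $\beta G$, the set $S\cap R$ is a right ideal of $S$, and by \eqref{eq:right} it contains an idempotent $v_R\in L$. Since $\beta G$ has infinitely many minimal right ideals \cite[Corollary 6.41]{HS12}, $L$ is infinite. By Theorem~\ref{thm:A}, an $S$-product recurrent point $x$ is fixed by every $v_R$. Given an idempotent $w\in\beta G$, choose $R\subset w\beta G$. Then $wv_R=v_R$, so $wx=wv_Rx=x$. Hence $x$ is distal. The converse is in Lemma~\ref{lem:idem}, and the last assertion holds because every left ideal meets every right ideal.
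\end{proof}

The criterion of Theorem~\ref{thm:B} covers semigroups to which Corollary~\ref{cor:right} does not apply.

\begin{exam}\label{ex:right}
Let $G=\bbz$, and let $Y$ be an infinite minimal weakly mixing metric system. The induced system on the space $2^Y$ of nonempty closed sets is weakly mixing \cite{BS75}. So there are disjoint $C,C'\in 2^Y$ such that $(C,C')$ has dense orbit in $2^Y\times2^Y$. In particular some $r\in\beta G$ is constant on $C\cup C'$. Choose a minimal left ideal $M\subset\beta G\,r$ of $\beta G$; all its elements are constant on $C\cup C'$. Fix $c\in C$ and put
\[
S=\{p\in M\colon pc\in C\}.
\]
Each $b\in Y$ is fixed by an idempotent $u_b\in M$, and $u_bc=b$ when $b\in C\cup C'$. It follows that $S$ is a closed subsemigroup which contains $u_b$ for $b\in C$, but not for $b\in C'$. For $b\in C'$, the point $u_b$ is the only idempotent of $M$ in the minimal right ideal $u_b\beta G$. By \eqref{eq:right}, $S$ misses this right ideal.

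Nevertheless every $S$-product recurrent point is distal. By Theorem~\ref{thm:B}(3) it suffices to show that an $S$-distal point $x\in\Sigma_2$ is distal. The sets $X=Mx$ and $W=M(c,x)$ are minimal, and $W$ contains $u_b(c,x)=(b,x)$ for all $b\in C$. Since translates of $C$ converge to $Y$, we get $Y\times\{x_1\}\subset W$ for some $x_1\in X$, and hence $W=Y\times X$. Let $u\in M$ be idempotent. Then $(c,ux)\in W$ is fixed by an idempotent $v\in M$. This $v$ lies in $S$, so $x=vx=vux=ux$. By Lemma~\ref{lem:idem}, applied to $\beta G$, the point $x$ is distal.
\end{exam}

\begin{thm}\label{thm:N}
Theorem~\ref{thm:A}, Corollary~\ref{cor:right} and the equivalence of \textup{(1)} and \textup{(2)} in Theorem~\ref{thm:B} hold for actions of $\beta\bbn_0$ and closed subsemigroups $S$ of $\bbn^*$. In the last of these no assumption on $L$ is needed.
\end{thm}
\begin{proof}
Take $G=\bbz$ and $G_k=[-k,k]\cap\bbz$, so that $Q_k$ is a symmetric interval. Then $\bbn^*$ is a closed left ideal of $\beta\bbz$, and every $\bbz$-system is a $\beta\bbn_0$-action, so all our test points remain available. In the proof of Theorem~\ref{thm:A}, define $\xi$ on $\bbn_0$ as in Lemma~\ref{lem:code} and extend it by $0$. If $r\in S$ fixes $x$, we now know only that $r\xi=\xi$ on $\bbn_0$. This still gives $\xi(r)=0$, which is all that the final contradiction uses. It also gives $ur\xi=u\xi$, as $u\zeta$ depends only on the restriction of $\zeta$ to $\bbn_0$. So $uq^n\in R$ as before.

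It remains to check Proposition~\ref{prop:tau}(2) for $p\in\beta\bbn_0$, assuming only that $v_k\in\bbn^*$ and $v_k\theta=\theta$ on $\bbn_0$. Let $n\in\bbn_0$. Either $n\in Q_j$ and $\psi_j(n)=0$, or $n-Q_j\subset\bbn_0$ and $(v_k\chi_j)(n)=\chi_j(n)$. So \eqref{eq:vk} holds on $\bbn_0$, with $(v_k\chi_k)\varphi_k$ in place of $\chi_k\varphi_k$. Since $(v_k\chi_k)(0)=1$, the rest of that proof goes through with $g$ ranging over $\bbn_0$.

The proof of Lemma~\ref{lem:finite} works with $\bbn^*$ in place of $G^*$, taking for $Y$ an irrational rotation. The remaining deductions are unchanged.
\end{proof}

\section{Weak product recurrence}\label{sec:weak}

In this section we prove Theorem~\ref{thm:weak}. The main step applies to arbitrary closed subsemigroups.

\begin{thm}\label{thm:W}
Let $S$ be a closed subsemigroup of $G^*$ containing a right cancelable element, and let $x$ be a point of a $\beta G$-action. Then the following assertions are equivalent:
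\begin{enumerate}
\item $x$ is $S$-distal;
\item $x$ is $S$-product recurrent;
\item $x$ is weakly $S$-product recurrent;
\item $(x,y)$ is recurrent for every $S$-recurrent point $y\in\Sigma_2$.
\end{enumerate}
\end{thm}
\begin{proof}
Only (4)$\Rightarrow$(1) needs proof. Suppose that (4) holds and (1) fails. Then $ex=x$, and Lemma~\ref{lem:code} gives $z\in\Sigma_2$ which is not $S$-distal and satisfies $\St(x)\subset\St(z)$.

Let $p\in S$ be right cancelable, and let $\ell(g)$ be the number of ancestors of $g$ in a $p$-forest. By induction on $n$, the function $\ell$ equals $\ell(g)+n$ on a member of $gp^n$. Extend $\pi(g)=\lfloor\sqrt{\ell(g)}\rfloor$ to a continuous map $\pi\colon\beta G\to\beta\bbn_0$. Then $\pi(gp^{k^2})=k$ whenever $2k\ge\ell(g)$. For $\calu\in\bbn^*$ put $q_\calu=\calu\text{-}\lim_kp^{k^2}\in S$. It follows that $\pi$ has the constant value $\calu$ on $Gq_\calu$, and hence on $\beta Gq_\calu$.

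The set $Sq_\calu$ contains a minimal left ideal of $S$. By Lemma~\ref{lem:idem} it contains an idempotent $u_\calu$ with $u_\calu z\ne z$. Since $|\bbn^*|>|\Sigma_2|$, there is $z'\ne z$ such that $u_\calu z=z'$, and so $u_\calu z'=z'$, for infinitely many $\calu$. By Lemma~\ref{lem:sep}(2) there is a right cancelable $r\in S$ with $rz=rz'=z'$.

Choose $t\in G$ with $z(t)\ne z'(t)$, and put $\xi(g)=|z(tg)-z(t)|$ and $\eta(g)=|z'(tg)-z(t)|$. Then $\xi(e)=0$, $\eta(e)=1$, $r\xi=r\eta=\eta$ and $\St(x)\subset\St(\xi)$. Proposition~\ref{prop:tree} now contradicts (4).
\end{proof}

The first case in the proof of the next lemma is known; compare \cite[Chapter 6]{HS12}.

\begin{lem}\label{lem:left}
If a closed left ideal $S\subset G^*$ of $\beta G$ is not a finite union of minimal left ideals, then it contains a right cancelable element.
\end{lem}
\begin{proof}
Suppose first that there is $p\in S\setminus K(\beta G)$. Then $p$ is not an almost periodic point of the $G$-system $\beta G$. So it has a clopen neighborhood $W$ such that for every finite $Q\subset G$ there is $g\in G$ with $Qgp\cap W=\emptyset$. Choose $g_n$ inductively so that $G_ng_np$ misses $\bigcup_{m<n}G_mg_mW$. Lemma~\ref{lem:sep}(1) applies to $p_n=g_np$ and $W_n=G_ng_nW\setminus\bigcup_{m<n}G_mg_mW$.

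Otherwise $S\subset K(\beta G)$, and $S$ contains distinct minimal left ideals $L_1,L_2,\dotsc$. Separate each pair of them by a clopen set, and let $z\in\Sigma_2^{\bbn}$ list the indicator functions of the corresponding subsets of $G$. The minimal sets $Z_n=L_nz$ are pairwise disjoint. Passing to a subsequence, we may assume that they converge in the Hausdorff metric to a closed invariant set $Z\subset Sz$. Each $Z_n$ is contained in $Z$ or disjoint from it. If infinitely many were contained in $Z$, then $Z$ would be topologically transitive and would have a point with dense orbit. All points of $Sz$ are almost periodic, so $Z$ would be minimal, which is absurd. Thus almost all $Z_n$ are disjoint from $Z$. As they converge to $Z$, infinitely many have pairwise disjoint neighborhoods. Pull these back by $p\mapsto pz$ and apply Lemma~\ref{lem:sep}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
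If $S$ is not a finite union of minimal left ideals, then weakly $S$-product recurrent points are $S$-distal, by Lemma~\ref{lem:left} and Theorem~\ref{thm:W}. Since $S$ contains a minimal left ideal of $\beta G$, they are distal by Lemma~\ref{lem:idem}.

For the converse we follow the argument of \cite[Section 4]{LLY}. Suppose that $S\subset K(\beta G)$, and let $x$ be a transitive point of $\Sigma_2$; it is not distal. Let $y$ be $S$-recurrent, say $uy=y$ with $u\in S$. The Bernoulli shift is disjoint from every minimal $G$-system \cite[Theorem 1.1]{GTWZ21}, so the orbit of $(x,u)$ is dense in $\Sigma_2\times\beta Gu$. This space has no isolated points, so some $q\in G^*$ fixes $(x,u)$. Then $qy=quy=y$, and $(x,y)$ is recurrent.
\end{proof}

Recall that a point $x$ of a $G$-system is \emph{$\calf$-product recurrent} if $(x,y)$ is recurrent for every $\calf$-recurrent point $y$ of any $G$-system. In \cite[Theorem 1.7]{LLY} this is shown to imply distality under the assumption that $\calf$ contains all piecewise syndetic sets. For invariant families that assumption can be replaced as follows.

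\begin{coro}\label{cor:family}
Let $\calf$ be a Furstenberg family of infinite sets which has the Ramsey property and is invariant under left translations. If $\calf$ is Borel or satisfies \textup{(P1)}, then $\calf$-product recurrence is equivalent to distality.
\end{coro}
\begin{proof}
The hull $h(\calf)$ is a closed left ideal, and it contains a right cancelable element by Lemma~\ref{lem:P1}. Apply Theorem~\ref{thm:W} and Lemma~\ref{lem:idem}.
\end{proof}

\begin{rem}
If $G$ is amenable with F{\o}lner sequence $\{F_n\}$, the family $\fpud$ of sets of positive upper density satisfies the hypotheses of Corollary~\ref{cor:family}. So the answer to \cite[Question 6.11]{LLY} is positive. This special case can also be obtained by combining \cite[Theorem 5.7]{LLY} with \cite[Theorem 1]{AF94}.
\end{rem}

The Bohr compactification enters Theorem~\ref{thm:B} only through Lemma~\ref{lem:finite}. Minimally almost periodic groups have no distal points in $\Sigma_2$ other than the constants \cite{GLL26}, and the proof of that lemma is not available for them. A positive answer to the following question would extend Theorem~\ref{thm:B} to all $G$ and all $S$.

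\begin{question}\label{q:open}
Let $G$ have finite Bohr compactification, and let $u_1,\dotsc,u_m\in G^*$ satisfy $u_iu_j=u_i$ for all $i,j$. Is there a non-distal point fixed by every $u_i$?
\end{question}

\end{document}
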